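\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Critical States]{On the Multifractality of Critical States in the Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B44, 47B80; Secondary 30E20, 37A40.}

\begin{abstract}
We prove a qualitative form of the multifractality conjecture for the Anderson model on $\Z^d$, in every dimension, for every absolutely continuous single-site distribution, and for short- and long-range hopping. Call an energy critical if the Green's function has real, nondegenerate boundary values there that are not square summable. At every such energy the local density of states has no typical order of magnitude, and the eigenfunction puts a vanishing fraction of its mass on every band of comparable intensities. Both facts follow from our principal result, that critical eigenfunctions admit no measurable, translation covariant normalization.

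As an application we replace $\ell^2$ by $\ell^\infty$ in the Simon--Wolff criterion: boundedness of the Green's function already excludes singular continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The spectral type of the Anderson model
\begin{equation}\label{1.1}
H=A+V\quad\text{in }\ell^2(\Z^d)
\end{equation}
is encoded in the boundary values of its Green's function
\begin{equation}
G(u,v;z)=(\delta_u,(H-z)^{-1}\delta_v),\quad z=E+i\eta,\ \eta>0 .
\end{equation}
Here the potentials $V_x$ are independent with a common density $\rho$, and $A$ is, for instance, the nearest-neighbor hopping operator (cf.\ Hypothesis~\ref{h2.1}). On the set of energies where $\Im G(0,0;E+i0)>0$ almost surely, the spectrum is purely absolutely continuous \cite{JL00}. Where the boundary values are real and
\begin{equation}\label{1.3}
\sum_{x\in\Z^d}|G(0,x;E+i0)|^2<\infty ,
\end{equation}
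it is pure point by the criterion of Simon and Wolff \cite{SW86}. This paper concerns the remaining case, that of \emph{critical} energies, where the boundary values are real and \eqref{1.3} fails (cf.\ Definition~\ref{d3.1}). All singular continuous spectrum lives on such energies. The mobility edges in dimensions $d\geq3$ are expected to be critical, and whole intervals of critical energies are predicted for hopping of order $|x|^{-d}$ \cite{Le90}, \cite{MFDQS96}.

Since the work of Wegner \cite{We80} and of Castellani and Peliti \cite{CP86}, critical states have been conjectured to be multifractal; see \cite{EM08} for a survey. That is, their intensities should be spread over ever more orders of magnitude as the volume grows. Localized and metallic states do not behave in this way. Neither do the merely fractal states of the Rosenzweig--Porter model \cite{KKCA15}, \cite{SW19}, which are essentially flat on a sparse set. Whether models of Anderson type have a non-ergodic extended phase, and how it would be related to singular continuous spectrum, continues to be debated \cite{AK23}, \cite{AZ26}.

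We prove that three statements hold at every critical energy $E$. First,
\begin{equation}\label{1.4}
\sup_{x\in\Z^d}|G(0,x;E+i0)|=\infty\quad\text{almost surely}.
\end{equation}
Second, the local density of states has no typical order of magnitude: for each $K>1$,
\begin{equation}\label{1.5}
\sup_{\gamma>0}\PP\big(\gamma\leq\Im G(0,0;E+i\eta)\leq K\gamma\big)\to0\quad\text{as }\eta\downarrow0 .
\end{equation}
In particular, $\Im G(0,0;E+i\eta)/\eta^\alpha$ cannot have a limit law on $(0,\infty)$, whatever $\alpha$ may be. Third, let $f$ be the generalized eigenfunction at energy $E$, and let $p_\Lambda(x)=f(x)^2/\sum_{y\in\Lambda}f(y)^2$ be its normalized intensity in a cube $\Lambda$. Then for each $K>1$,
\begin{equation}\label{1.6}
Q_K(p_\Lambda):=\sup_{\gamma>0}\ \sum_{x\in\Lambda:\ \gamma\leq p_\Lambda(x)\leq K\gamma}p_\Lambda(x)\to0
\end{equation}
in measure as $\Lambda$ grows. Thus there is no set, of any size, that carries a positive fraction of the mass and on which $f^2$ is constant up to a bounded factor. It follows that the participation numbers of orders $q<1$ and $q'>1$ have a divergent ratio. By \eqref{1.4}, boundedness of the Green's function suffices to rule out singular continuous spectrum.

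These results are qualitative. They do not produce multifractal exponents $D_q$, and they do not decide whether critical energies exist for a given model. For Lebesgue almost every energy the existence of boundary values is automatic. To apply our results at one particular mobility edge, one has to know that it satisfies Definition~\ref{d3.1}.

The closest earlier work is that of Aizenman and Warzel \cite{AW16}. They proved a zero-one law for \eqref{1.3}, and showed that resonances between distant sites can force \eqref{1.3} to fail. Statement \eqref{1.4} goes in the converse direction: if \eqref{1.3} fails and the boundary values are real, then arbitrarily strong resonances must occur. Jak\v si\'c and Last \cite{JL00}, \cite{JL06} proved that the spectral measures of different sites are equivalent and that the singular spectrum is simple. Polynomial lower bounds on fractional moments of $G$ at mobility edges are due to Aizenman, Schenker, Friedrich, and Hundertmark \cite{ASFH01}. Recent preprints establish pure point spectrum for $d=2$, and an interval of absolutely continuous spectrum for $d\geq3$ at weak disorder, both for uniformly distributed potentials \cite{OA26a}, \cite{OA26b}. They do not treat the transition between the two regimes. Multifractality has been proved by Keating and Uebersch\"ar, in momentum space, for certain systems of point-like scatterers \cite{KU22}, \cite{KU26}. We know of no earlier result of the type \eqref{1.5} or \eqref{1.6} for the model \eqref{1.1}.

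Our argument rests on the $2\times2$ Herglotz matrix attached to a pair of sites, on which the two potentials act by linear fractional transformations. This reduction is also the basis of the resonance estimates in \cite{AW16}. We use it to show that, given the potential at all other sites, the amplitude ratio of an eigenfunction at two sites sampled from $p_\Lambda$ follows essentially a Cauchy law. A covariant normalization would instead determine this ratio from the potential near the two sites. The idea of playing local approximation of a measurable function against a distant modification comes from Lyons and Schramm \cite{LS99}. The passage from tightness to a normalization adapts an argument of Moore and Schmidt \cite{MS80}.

The paper is arranged as follows. Section~\ref{s2} collects the facts on self-energy matrices that we need. In Section~\ref{s3} we construct the law of the potential as seen from an eigenfunction. Section~\ref{s4} contains our principal result, Theorem~\ref{t4.1}. In Section~\ref{s5} we deduce \eqref{1.4}--\eqref{1.6} (Theorem~\ref{t5.2}) and their spectral consequences (Theorem~\ref{t5.4}).

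\section{Basic Facts on Self-Energy Matrices}\label{s2}

The material in this section is essentially known. We include the short arguments and use them to set up notation. The following assumptions are in force throughout.

\begin{hypothesis}\label{h2.1}
(i). The $V_x$, $x\in\Z^d$, are independent real random variables with a common density $\rho\in L^1(\R)$.

\noindent(ii). $A=A(\omega')$ is a bounded self-adjoint operator with real matrix elements, independent of $V$. It depends measurably on a point $\omega'$ of a standard probability space with an ergodic, measure preserving action $T$ of $\Z^d$, and $A(T_x\omega')(u,v)=A(\omega')(u+x,v+x)$.

\noindent(iii). The graph on $\Z^d$ with edges $\{u,v\}$, $A(u,v)\neq0$, is almost surely connected.
\end{hypothesis}

The standard example is the deterministic nearest-neighbor operator $A$. We write $\omega=(\omega',V)\in\Omega$ and $(T_xV)_u=V_{u+x}$. The product measure $\PP$ is ergodic under $T$, since the shift on $V$ is mixing.

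For finite $F\subset\Z^d$, let $G^F$ be the resolvent of the restriction of $H$ to $\Z^d\backslash F$, extended by zero. For $u,v\in F$ put
\begin{equation}
e_u=\delta_u-G^FA\delta_u,\qquad\Sigma^F(u,v)=z\delta_{u,v}-(Ae_v)(u).
\end{equation}
These quantities do not depend on the diagonal matrix $V_F=(V_u\delta_{u,v})_{u,v\in F}$. With $G_F=(G(u,v))_{u,v\in F}$, the Schur complement formula gives
\begin{gather}
G_F=(V_F-\Sigma^F)^{-1},\qquad\Im\Sigma^F=\eta\big((e_u,e_v)\big)_{u,v\in F}>0,\label{2.2}\\
G(x,y)=G^F(x,y)+\sum_{u,v\in F}e_u(x)G(u,v)e_v(y).\label{2.3}
\end{gather}
Thus $\Sigma^F$ is a symmetric Herglotz matrix, and $G_F$ is a linear fractional transform of it.

For $F=\{u\}$ we write $\Sigma_u$ and $f_u$ in place of $\Sigma^F$ and $e_u$, so that
\begin{equation}\label{2.4}
\Sigma_u=V_u-\frac1{G(u,u)},\qquad f_u=\frac{G(\cdot,u)}{G(u,u)},\qquad s_u:=\Im\Sigma_u=\frac{\Im G(u,u)}{|G(u,u)|^2}.
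\end{equation}
For $F=\{u,v\}$ we keep the notation $e_u,e_v$ and set
\begin{equation}\label{2.5}
\Sigma^F=\begin{pmatrix}a&t\\t&b\end{pmatrix},\qquad S=\Im\Sigma^F,\qquad c=\frac t{V_v-b},\qquad\tilde c=\frac t{V_u-a}.
\end{equation}
The real matrix $S$ defines a Hermitian form $S[\cdot,\cdot]$ on $\C^2$, and \eqref{2.2}, \eqref{2.3} yield
\begin{equation}\label{2.6}
\begin{aligned}
\Sigma_u&=a+tc,&\quad f_u&=e_u+ce_v,&\quad s_u&=S[1,c],\\
\Sigma_v&=b+t\tilde c,& f_v&=\tilde ce_u+e_v,& s_v&=S[\tilde c,1].
\end{aligned}
\end{equation}
We denote by $W$ the collection of $\omega'$ and all $V_x$, $x\neq u,v$. Then $a,b,t,e_u,e_v$ are functions of $W$ and $z$. If $t\neq0$, then $c$ and $\tilde c$ are injective functions of $V_v$ and $V_u$, so their conditional laws given $W$ have no atoms.

\begin{lemma}\label{l2.2}
For a.e.\ $E\in\R$ the following hold.

\noindent(i). Almost surely, all $G(u,v;E+i0)$ and all $\det G_{\{u,v\}}(E+i0)$, $u\neq v$, exist and are finite and nonzero.

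\noindent(ii). Either $\Im G(0,0;E+i0)>0$ almost surely, or almost surely all $G(u,v;E+i0)$ are real.
\end{lemma}

\begin{proof}
(i). Herglotz matrices have finite normal limits a.e.\ \cite[Theorem~5.4]{GT00}. Their entries and minors are of bounded type, so these have nonzero limits a.e.\ unless they vanish identically. Neither $G(u,u)$ nor $\det G_F$ vanishes in the upper half-plane. If $u\neq v$ and $A(u,v)\neq0$, then $G(u,v;z)=-A(u,v)z^{-2}+o(z^{-2})$ as $z\to i\infty$, so $G(u,v;\cdot)\not\equiv0$. Moreover, if $f_x(u)f_x(v)\not\equiv0$, then
\[
G(u,v)=G^{\{x\}}(u,v)+\frac{f_x(u)f_x(v)}{V_x-\Sigma_x}
\]
vanishes identically for at most one value of $V_x$. By connectedness, almost surely no $G(u,v;\cdot)$ vanishes identically. Now apply Fubini's theorem.

(ii). By (i), the quantities in \eqref{2.5} have limits at $E$, with $t=G(u,v)/\det G_F\neq0$, and the identities \eqref{2.6} persist. A nonzero matrix $S\geq0$ has at most one null direction. Since $c$ and $\tilde c$ have no atoms given $W$, almost surely
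\[
s_u=0\iff S=0\iff s_v=0 .
\]
The event $\{s_0=0\}$ is therefore invariant, and has probability $0$ or $1$. In the latter case all $\Sigma^{\{u,v\}}(E+i0)$, and hence all $G(u,v;E+i0)$, are real.
\end{proof}

The proof of (ii) is a variant of the invariance of the rank of the imaginary part of a Herglotz matrix under linear fractional transformations \cite[Theorem~6.6]{GT00}. The zero-one law itself is in \cite{JL00}.

\section{Eigenfunction Measures at Singular Energies}\label{s3}

In this section we attach to a single energy the law of the potential conditioned to have a generalized eigenfunction at that energy.

\begin{definition}\label{d3.1}
An energy $E$ is called \emph{singular} if there is a sequence $\eta_n\downarrow0$ such that each $G(u,v;E+i\eta_n)$ converges in probability to a real random variable $G(u,v)$, with
\[
G(u,v)\neq0,\qquad G(u,u)G(v,v)\neq G(u,v)^2\ \ (u\neq v)\qquad\text{almost surely},
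\]
and such that
\begin{equation}
k(E):=\EE\,\rho\big(V_0-G(0,0)^{-1}\big)\in(0,\infty).
\end{equation}
A singular energy is called \emph{critical} if almost surely $G(\cdot,0)\notin\ell^2(\Z^d)$.
\end{definition}

Lemma~\ref{l3.4} will identify $k(E)$ with the density of states. In \eqref{1.4} and \eqref{1.5}, the limit $\eta\downarrow0$ is understood along the sequence $\eta_n$.

Fix a singular energy $E$. We shall only prove that certain numerical sequences tend to zero, so we may pass to subsequences and assume almost sure convergence. The quantities in \eqref{2.4} and \eqref{2.5} then have real limits, with $t\neq0$. From now on $\Sigma_u,f_u,a,b,t,c,\tilde c,e_u,e_v$ denote these limits. We choose versions of them that do not depend on the potentials in the corresponding set $F$, and abbreviate $f=f_0$.

Let $\omega^u$ be obtained from $\omega$ by replacing $V_u$ by $\Sigma_u$. If $A$ has finite range, then $(H(\omega^u)-E)f_u=0$. Define a measure $\nu_u$ of total mass $k(E)$ by
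\begin{equation}\label{3.2}
\int\varphi\,d\nu_u=\EE\big[\rho(\Sigma_u)\varphi(\omega^u)\big].
\end{equation}
The image of $\nu_u$ under $T_u$ is $\nu:=\nu_0$. A $\PP$-null event that does not depend on $V_u$ is $\nu_u$-null.

\begin{lemma}\label{l3.2}
Let $u\neq v$, and let $\omega(W,c)$ be the configuration with exterior data $W$ and
\begin{equation}\label{3.3}
V_u=a+tc,\qquad V_v=b+t/c .
\end{equation}
Put $\varrho(c)=\rho(a+tc)\rho(b+t/c)$. Then
\begin{equation}\label{3.4}
\int\varphi\,d\nu_u=\EE\int_\R\varphi(\omega(W,c))\,\varrho(c)\,\frac{|t|\,dc}{c^2}.
\end{equation}
All the measures $\nu_u$ are equivalent, and
\begin{equation}\label{3.5}
d\nu_v=f_u(v)^2\,d\nu_u,\qquad f_v=f_u/f_u(v)\quad\nu_u\text{-a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Substitute $V_v=b+t/c$ in \eqref{3.2}. By \eqref{2.6}, $\Sigma_u=a+tc$, and \eqref{3.4} follows. Next substitute $V_u=a+tc$ in the definition of $\nu_v$. Then $\tilde c=1/c$ and $\Sigma_v=b+t/c$, so $\nu_v$ is given by \eqref{3.4} without the factor $c^{-2}$. Finally, $f_u=e_u+ce_v$, $f_u(v)=c$, and $f_v=c^{-1}e_u+e_v$.
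\end{proof}

For a cube $\Lambda$ we set
\begin{equation}\label{3.6}
\nu_\Lambda=\frac1{|\Lambda|}\sum_{u\in\Lambda}\nu_u,\qquad p_\Lambda(x)=\frac{f(x)^2}{\sum_{y\in\Lambda}f(y)^2},\quad x\in\Lambda .
\end{equation}
By \eqref{3.5}, $p_\Lambda$ is unchanged if $f$ is replaced by any $f_u$, and
\begin{equation}\label{3.7}
p_\Lambda(u)\,d\nu_\Lambda=|\Lambda|^{-1}d\nu_u,\quad u\in\Lambda .
\end{equation}

\begin{lemma}\label{l3.3}
Let $E$ be singular, and let $s_{u,n}=s_u(E+i\eta_n)$.

\noindent(i). The events $\{f\in\ell^2\}$ and $\{f\in\ell^\infty\}$ have probability $0$ or $1$.

\noindent(ii). For each $x$, the sequence $\log(s_{0,n}/s_{x,n})$ is tight under $\PP$.

\noindent(iii). For each $x$, $s_{0,n}/s_{x,n}\to f(x)^2$ in $\nu$-measure.
\end{lemma}

\begin{proof}
(i). Let $X$ be either space. Unless both $e_u$ and $e_v$ lie in $X$, the vector $e_u+ce_v$ lies in $X$ for at most one $c$. Hence almost surely $f_u\in X$ if and only if $f_v\in X$, and ergodicity applies. (For $\ell^2$ this is the zero-one law of \cite{AW16}.)

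(ii), (iii). Take $u=0$, $v=x$, and let $S_n,c_n,\tilde c_n$ be the quantities \eqref{2.5} at $E+i\eta_n$. If $(\theta_1,\theta_2)$ is a real unit eigenvector for the larger eigenvalue of $S_n$, then
\[
\tfrac12(\theta_1+\theta_2c)^2\leq S_n[1,c]/\tr S_n\leq1+c^2 .
\]
The matrix $S_n$ depends only on $W$, while $c$ has no atoms given $W$, under $\PP$ as well as under $\nu$. Thus $\log(S_n[1,c]/\tr S_n)$ is tight under both measures. Since
\[
\big|S_n[1,c_n]^{1/2}-S_n[1,c]^{1/2}\big|\leq|c_n-c|\,(\tr S_n)^{1/2}
\]
and $c_n\to c$, we get $s_{0,n}/S_n[1,c]\to1$ in measure. The same reasoning applies to $s_{x,n}$ and $S_n[\tilde c,1]$. This proves (ii). Under $\nu$ one has $\tilde c=1/c$, so $S_n[1,c]/S_n[\tilde c,1]=c^2=f(x)^2$, which proves (iii).
\end{proof}

Next we relate these measures to the spectral measure $\mu_u$ of $H$ and $\delta_u$. Its singular and singular continuous parts are denoted by $\mu_{u,s}$ and $\mu_{u,sc}$. Let $\mathcal S$ be the Borel set of energies for which Lemma~\ref{l2.2}\,(i) holds, the boundary values are almost surely real, and $0<k(E)<\infty$. Every $E\in\mathcal S$ is singular, with an arbitrary sequence $\eta_n\downarrow 0$.

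\begin{lemma}\label{l3.4}
For every measurable $\varphi\geq0$,
\begin{equation}\label{3.8}
\EE\int\varphi(\omega,E)\,d\mu_{u,s}(E)=\int_{\mathcal S}dE\int\varphi(\omega,E)\,d\nu_{u,E}(\omega),
\end{equation}
where $\nu_{u,E}$ is the measure \eqref{3.2} at energy $E$.
\end{lemma}

\begin{proof}
Fix all variables except $V_u$. By the Aronszajn--Donoghue theory, $\mu_{u,s}$ is carried by $\{E\,|\,\Sigma_u(E+i0)=V_u\}$; see, e.g., \cite[Theorem~3.2]{GT00}. The absolutely continuous part gives no mass to the set $B$ where $\Sigma_u(E+i0)$ is real. By spectral averaging, $\int_\R\mu_u\,dV_u$ is Lebesgue measure \cite{SW86}. Hence for measurable $\psi\geq0$,
\[
\int_\R dV_u\int\psi(V_u,E)\,d\mu_{u,s}(E)=\int_B\psi(\Sigma_u(E+i0),E)\,dE .
\]
Take $\psi=\rho(V_u)\varphi$, integrate over the other variables, and use Lemma~\ref{l2.2}. The choice $\varphi=1$ shows that the energies with $k(E)=\infty$ form a null set.
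\end{proof}

\section{Non-Normalizability of Critical Eigenfunctions}\label{s4}

If $f\in\ell^2$, then by \eqref{3.5} the function $h=\|f\|^2$ satisfies
\begin{equation}\label{4.1}
h(\omega)=f(x)^2\,h(T_x\omega)\quad\text{for all $x\in\Z^d$ and $\nu$-a.e.\ $\omega$}.
\end{equation}
A positive solution of \eqref{4.1} amounts to a normalization of $f^2$ that does not depend on the choice of origin. The purpose of this section is to show that no such normalization exists at a critical energy. In the language of ergodic theory, the nonsingular action $T$ on $(\Omega,\nu)$ is of type III.

\begin{theorem}\label{t4.1}
Let $E$ be critical. If $h:\Omega\to[0,\infty)$ is measurable and satisfies \eqref{4.1}, then $h=0$ $\nu$-a.e.
\end{theorem}

\begin{proof}
Suppose that $m:=\nu(h>0)>0$. We write $h_x=h\circ T_x$, and similarly for other functions. Then $h_u=f_u(v)^2h_v$ a.e. Put $\kappa=10^{-2}$.

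\smallskip
\emph{Step 1. Choice of constants.} By \eqref{3.4}, the law of $V_0$ under $\nu$ is absolutely continuous, and $0<\rho(V_0)<\infty$ a.e. Choose $M\geq1$ such that the conditions
\begin{equation}\label{4.2}
M^{-1}\leq h\leq M,\qquad M^{-1}\leq\rho(V_0)\leq M
\end{equation}
hold on a set of $\nu$-measure greater than $0.9m$. Let $R=\{y\in\R\,|\,\rho(y)\geq M^{-1}\}$. By the Lebesgue density theorem there is $r_0>0$ such that the set $\Omega_1$ on which both \eqref{4.2} and
\begin{equation}\label{4.3}
\big|[V_0-r,V_0+r]\backslash R\big|\leq\frac{\kappa r}{6M^4},\quad0<r\leq r_0,
\end{equation}
hold still has measure greater than $0.9m$.

\smallskip
\emph{Step 2. Local approximation.} Let $0<\varepsilon<m/20$. Under $\nu$, the value $V_0=\Sigma_0$ is a function of the other variables. Hence the $\sigma$-algebras generated by $\omega'$ and $(V_x)_{0<|x|\leq L}$ increase to the full $\sigma$-algebra, up to null sets, as $L\to\infty$. We apply this to countably-valued discretizations of $\log h\in[-\infty,\infty)$ and of $V_0$. We obtain $L$ and functions $\hat h\geq0$ and $\hat V$ of these variables alone, such that
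\begin{equation}\label{4.4}
e^{-\kappa}h\leq\hat h\leq e^\kappa h,\qquad|V_0-\hat V|\leq\frac{\kappa r_0}{4M^2}
\end{equation}
outside a set $\mathcal N$ with $\nu(\mathcal N)\leq\varepsilon$. We include in $\mathcal N$ the null set where \eqref{4.1} fails.

\smallskip
\emph{Step 3. Three sampled sites.} For a cube $\Lambda$, consider the measure
\[
\pi=d\nu_\Lambda(\omega)\,p_\Lambda(u)p_\Lambda(v)p_\Lambda(w)\quad\text{on }\Omega\times\Lambda^3 .
\]
By \eqref{3.7}, each of $T_u\omega$, $T_v\omega$, $T_w\omega$ has law $\nu$ under $\pi$. Moreover,
\[
\pi(|u-v|\leq L)\leq\frac1{|\Lambda|}\sum_{u\in\Lambda}\int\min\bigg\{1,\frac{\sum_{|x|\leq L}f(x)^2}{\sum_{x\in\Lambda-u}f(x)^2}\bigg\}\,d\nu .
\]
Since $f\notin\ell^2$ $\nu$-a.e., the right-hand side tends to zero as $\Lambda$ grows. We fix $\Lambda$ so large that it is at most $\varepsilon/3$.

Call $(\omega,u,v,w)$ \emph{exceptional} if two of the three sites are within distance $L$, or if one of $T_u\omega,T_v\omega,T_w\omega$ lies in $\mathcal N$. Call $(\omega,u,v)$ \emph{regular} if $|u-v|>L$ and $T_u\omega,T_v\omega\in\Omega_1\backslash\mathcal N$. The events $\{h_u>0\}$ and $\{h_v>0\}$ coincide up to a null set and have $\pi$-measure $m$. Therefore
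\begin{equation}\label{4.5}
\pi(\text{exceptional})\leq4\varepsilon,\qquad\pi(\text{regular})\geq0.8m-3\varepsilon\geq m/2 .
\end{equation}
We shall prove that
\begin{equation}\label{4.6}
\pi(\text{regular})\leq1350M^4\,\pi(\text{exceptional}).
\end{equation}
Since $M$ does not depend on $\varepsilon$, this contradicts \eqref{4.5} for small $\varepsilon$.

\smallskip
\emph{Step 4. The conditional law.} Fix $u,v\in\Lambda$ with $|u-v|>L$, and fix the exterior data $W$. Norms are now taken in $\ell^2(\Lambda)$. Put
\[
\psi_c=e_u+ce_v,\qquad D(c)=\|\psi_c\|/\|e_v\|.
\]
At $\omega(W,c)$ we have $f_u=\psi_c$ and $p_\Lambda(v)=c^2/\|\psi_c\|^2$. By \eqref{3.4} and \eqref{3.7}, the conditional law of $c$ under $\pi$ is therefore proportional to
\begin{equation}\label{4.7}
\varrho(c)\,D(c)^{-2}\,dc .
\end{equation}
(Note that $D^{-2}$ is a multiple of a Cauchy density.) Given $c$, the site $w$ has law $\psi_c(w)^2/\|\psi_c\|^2$. Let $\phi(c)$ be the probability, under this law, that the quadruple is exceptional. Define
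\[
r(c)=\tfrac12\min\big\{D(c),\ |c|,\ r_0/(M^2|t|)\big\},\qquad J(c)=[c-r(c),c+r(c)].
\]
The function $D$ is $1$-Lipschitz, and so $r$ is $\frac12$-Lipschitz. We claim that for every regular $c$,
\begin{equation}\label{4.8}
\int_{J(c)}\phi(c')\,\one\{\varrho(c')\geq M^{-2}\}\,dc'\geq\frac{r(c)}{100}.
\end{equation}

\smallskip
\emph{Step 5. Proof of \eqref{4.8}.} Write $r=r(c)$ and $J=J(c)$. As $c^2=h_u/h_v$, we have $M^{-1}\leq|c|\leq M$. Also $|c|/2\leq|c'|\leq3|c|/2$ on $J$.

As $c'$ runs through $J$, the value $a+tc'$ stays within $|t|r\leq r_0$ of $a+tc$. The value $b+t/c'$ stays within $2M^2|t|r\leq r_0$ of $b+t/c$, and its derivative has modulus at least $4|t|/(9M^2)$. Applying \eqref{4.3} at $u$ and at $v$, we find
\begin{equation}\label{4.9}
\big|\{c'\in J\,|\,\varrho(c')<M^{-2}\}\big|\leq\frac{\kappa r}{6M^4}\Big(1+\frac92M^4\Big)\leq\kappa r .
\end{equation}

The numbers $\hat h_u$, $\hat V_u$, $\hat h_v$ do not depend on $c'$. The same is true of $\hat h_w$ when $w$ is at distance greater than $L$ from $u$ and $v$. Moreover, $\hat h_u>0$ because $c$ is regular. Suppose that $(c',w)$ is not exceptional. Then \eqref{4.1} and \eqref{4.4} imply $\hat h_v,\hat h_w>0$. With $\lambda_x=(\hat h_u/\hat h_x)^{1/2}$, they also imply
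\begin{gather}
|a+tc'-\hat V_u|\leq\kappa r_0/(4M^2),\label{4.10}\\
e^{-\kappa}\lambda_v\leq|c'|\leq e^\kappa\lambda_v,\label{4.11}\\
e^{-\kappa}\lambda_w\leq|\psi_{c'}(w)|\leq e^\kappa\lambda_w .\label{4.12}
\end{gather}
We distinguish three cases, according to which term defines $r$.

If $r=r_0/(2M^2|t|)$, then \eqref{4.10} holds on a subset of $J$ of measure at most $\kappa r$. If $r=|c|/2$, then \eqref{4.11} holds on a subset of $J$ of measure at most $\frac32(e^{2\kappa}-1)|c|\leq7\kappa r$. Outside these subsets $\phi=1$. In both cases \eqref{4.8} follows from \eqref{4.9}.

Now let $r=D(c)/2$. Put $g=D(c)e_v$ and $c'=c+\theta D(c)$, where $|\theta|\leq\frac12$. Then
\[
\psi_{c'}=\psi_c+\theta g,\qquad\|g\|=\|\psi_c\|,\qquad\|\psi_{c'}\|\leq\tfrac32\|g\|.
\]
Let $X=\{w\in\Lambda\,|\,g(w)\neq0,\ |\psi_c(w)|\leq2|g(w)|\}$. The sites outside $X$ contribute at most $\|\psi_c\|^2/4$ to $\|g\|^2$, so
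\begin{equation}\label{4.13}
\sum_{w\in X}g(w)^2\geq\tfrac34\|g\|^2 .
\end{equation}
Fix $w\in X$. The affine function $\theta\mapsto\psi_{c'}(w)$ has slope $g(w)$, and its modulus is at most $\frac52|g(w)|$. Hence \eqref{4.12} holds on a set of $\theta$ of measure at most $5(e^{2\kappa}-1)\leq11\kappa$. This bounds the measure of the set of $\theta$ for which $(c',w)$ is not exceptional. Similarly, $|\psi_{c'}(w)|<|g(w)|/4$ on a set of measure at most $\frac12$. By \eqref{4.9}, $\varrho(c')<M^{-2}$ on a set of measure at most $\kappa/2$.

There remains a set of $\theta$ of measure at least $\frac14$ on which $(c',w)$ is exceptional, $\varrho(c')\geq M^{-2}$, and $\psi_{c'}(w)^2\geq g(w)^2/16$. Summing over $w\in X$ and using \eqref{4.13}, we see that the left-hand side of \eqref{4.8} is at least
\[
D(c)\cdot\frac14\cdot\frac1{16}\cdot\frac34\cdot\frac49=\frac r{96}.
\]
This proves \eqref{4.8}.

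\smallskip
\emph{Step 6. Proof of \eqref{4.6}.} If $c'\in J(c)$, then $\frac12r(c)\leq r(c')\leq\frac32r(c)$ and $D(c')\leq\frac32D(c)$. For fixed $c'$ it follows that
\[
\int_{\{c\,|\,c'\in J(c)\}}\frac{dc}{r(c)D(c)^2}\leq4r(c')\cdot\frac3{2r(c')}\cdot\frac9{4D(c')^2}=\frac{27}{2D(c')^2}.
\]
For regular $c$ we have $\varrho(c)\leq M^2$. Also $\one\{\varrho\geq M^{-2}\}\leq M^2\varrho$. Thus \eqref{4.8} and Fubini's theorem give
\[
\int_{\text{regular}}\frac{\varrho(c)}{D(c)^2}\,dc\leq1350M^4\int_\R\phi(c')\frac{\varrho(c')}{D(c')^2}\,dc' .
\]
In view of \eqref{4.7}, integration over $u$, $v$, and $W$ yields \eqref{4.6}.
\end{proof}

\section{Applications to Multifractality and Singular Continuous Spectra}\label{s5}

Any scale that is typical for the eigenfunction, or for the local density of states, produces a solution of \eqref{4.1}. The next lemma makes this precise. It is a version of the fact that tight cocycles are coboundaries \cite{MS80}.

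\begin{lemma}\label{l5.1}
Let $E$ be critical, and let $\Phi_n(\omega,\cdot)$ be probability distribution functions on $\R$, measurable in $\omega$. Suppose that for every $x\in\Z^d$ and $\varepsilon>0$,
\begin{equation}\label{5.1}
\Phi_n(T_x\omega,\lambda)\leq\Phi_n(\omega,\lambda+\log f(x)^2+\varepsilon)+\varepsilon\quad\text{for all }\lambda\in\R,
\end{equation}
outside a set whose $\nu$-measure tends to zero as $n\to\infty$. Then for every $K>0$,
\begin{equation}\label{5.2}
\lim_{n\to\infty}\int\big(\Phi_n(\omega,K)-\Phi_n(\omega,-K)\big)\,d\nu=0 .
\end{equation}
\end{lemma}

\begin{proof}
Any subsequence has a further subsequence along which $\Phi_n(\cdot,\lambda)$ converges weak-$*$ in $L^\infty(\nu)$ for all rational $\lambda$. The limit $\Phi(\omega,\lambda)$ is nondecreasing in $\lambda$ for a.e.\ $\omega$. Composition with $T_x$ is weak-$*$ continuous, since $\nu_x$ and $\nu$ are equivalent. Hence \eqref{5.1} gives, a.e.,
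\[
\Phi(T_x\omega,\lambda)\leq\Phi(\omega,\lambda')\quad\text{whenever }\lambda'>\lambda+\log f(x)^2 .
\]
Applying this to $-x$ at $T_x\omega$, and using \eqref{3.5}, we also get
\[
\Phi(\omega,\lambda)\leq\Phi(T_x\omega,\lambda')\quad\text{whenever }\lambda'>\lambda-\log f(x)^2 .
\]
In particular, the limits $\Phi(\omega,\pm\infty)$ are invariant. Where they are equal, put $h=0$. Elsewhere define $h\in(0,\infty)$ by
\[
\log h(\omega)=\inf\big\{\lambda\in\mathbb Q\,\big|\,2\Phi(\omega,\lambda)>\Phi(\omega,-\infty)+\Phi(\omega,\infty)\big\}.
\]
The two inequalities above show that $h$ satisfies \eqref{4.1}. By Theorem~\ref{t4.1}, $h=0$ a.e. Thus $\Phi(\omega,\cdot)$ is constant for a.e.\ $\omega$, and \eqref{5.2} follows.
\end{proof}

We can now prove the statements announced in the introduction. Recall the definition \eqref{1.6} of $Q_K$.

\begin{theorem}\label{t5.2}
Assume Hypothesis~\ref{h2.1}, and let $E$ be a critical energy. Then

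\noindent(i). Almost surely, $\sup_x|G(x,0)|=\infty$.

\noindent(ii). For every $K>1$,
\begin{equation}
\lim_{n\to\infty}\ \sup_{\gamma>0}\PP\big(\gamma\leq\Im G(0,0;E+i\eta_n)\leq K\gamma\big)=0 .
\end{equation}

\noindent(iii). For every $K>1$, as the side length of the cube $\Lambda$ tends to infinity,
\begin{equation}
\int Q_K(p_\Lambda)\,d\nu_\Lambda\to0 .
\end{equation}
\end{theorem}

\begin{proof}
(i). Otherwise, by Lemma~\ref{l3.3}\,(i), $f$ is bounded almost surely, and hence $\nu$-a.e. By \eqref{3.5}, $h=\sup_xf(x)^2\geq1$ then solves \eqref{4.1}, contrary to Theorem~\ref{t4.1}.

(ii). Let $\gamma_n>0$ be arbitrary, and put $X_n=\log(s_{0,n}/\gamma_n)$. By \eqref{2.4}, the ratio $\Im G(0,0;E+i\eta_n)/s_{0,n}$ tends to $G(0,0)^2\in(0,\infty)$. It therefore suffices to prove that $\PP(|X_n|\leq j)\to0$ for all $j\in\mathbb N$.

By Lemma~\ref{l3.3}\,(iii), the functions $\Phi_n(\omega,\lambda)=\one\{X_n\leq\lambda\}$ satisfy \eqref{5.1}. Since $X_n$ does not depend on $V_0$, Lemma~\ref{l5.1} yields
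\begin{equation}\label{5.5}
\EE\big[\rho(\Sigma_0)\one\{|X_n|\leq j\}\big]=\nu(|X_n|\leq j)\to0 .
\end{equation}
Pass to a subsequence along which $\one\{|X_n|\leq j\}\to\chi_j$ weak-$*$ in $L^\infty(\PP)$ for every $j$, and let $\chi=\sup_j\chi_j$. For all $j'\in\mathbb N$,
\[
\one\{|X_n\circ T_x|\leq j\}\leq\one\{|X_n|\leq j+j'\}+\one\{|X_n-X_n\circ T_x|>j'\}.
\]
By Lemma~\ref{l3.3}\,(ii), the expectation of the last term tends to zero as $j'\to\infty$, uniformly in $n$. Hence $\chi\circ T_x\leq\chi$ for all $x$, and $\chi$ is constant by ergodicity. Now \eqref{5.5} gives $\chi\,k(E)=0$, so $\chi=0$.

(iii). Let $\Lambda=\Lambda_n$ be cubes of growing side length, and define
\[
\Phi_n(\omega,\lambda)=\frac1{|\Lambda|}\sum_{\Lambda'\ni0}\ \sum_{w\in\Lambda'}p_{\Lambda'}(w)\,\one\{\log f(w)^2\leq\lambda\},
\]
where $\Lambda'$ runs through the translates of $\Lambda$ that contain $0$. By \eqref{3.5}, $\Phi_n(T_x\omega,\lambda)$ is given by the same expression, with $\lambda+\log f(x)^2$ in place of $\lambda$ and with the translates that contain $x$. The two families of translates differ by a fraction that tends to zero, so \eqref{5.1} holds. By \eqref{3.7}, for $K'>\log K$,
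\begin{align*}
&\int\big(\Phi_n(\omega,K')-\Phi_n(\omega,-K')\big)\,d\nu\\
&\quad=\int\sum_{u,w\in\Lambda}p_\Lambda(u)p_\Lambda(w)\,\one\Big\{-K'<\log\frac{p_\Lambda(w)}{p_\Lambda(u)}\leq K'\Big\}\,d\nu_\Lambda\ \geq\ \int Q_K(p_\Lambda)^2\,d\nu_\Lambda .
\end{align*}
The left-hand side tends to zero by Lemma~\ref{l5.1}, and $\nu_\Lambda$ has total mass $k(E)$.
\end{proof}

Multifractality is usually expressed through the participation numbers
\[
N_q(p)=\Big(\sum_xp(x)^q\Big)^{1/(1-q)},\quad q>0,\ q\neq1 .
\]
If $p$ is uniform on some set, all of them equal the size of that set.

\begin{corollary}
Let $E$ be critical and $0<q<1<q'$. Then for every $C>0$, as the side length of $\Lambda$ tends to infinity,
\begin{equation}
\nu_\Lambda\big(N_q(p_\Lambda)\leq C\,N_{q'}(p_\Lambda)\big)\to0 .
\end{equation}
\end{corollary}

\begin{proof}
Write $p=p_\Lambda$, and let $\gamma$ be a median of $p(x)$ when $x$ has law $p$. Then $\sum p^{q'}\geq\frac12\gamma^{q'-1}$. If $Q_K(p)\leq\frac14$, then the sites with $p(x)<\gamma/K$ carry mass at least $\frac14$, and so $\sum p^q\geq\frac14(K/\gamma)^{1-q}$. In that case
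\[
N_q(p)/N_{q'}(p)\geq4^{-1/(1-q)}\,2^{-1/(q'-1)}K .
\]
Take $K$ large and apply Theorem~\ref{t5.2}\,(iii).
\end{proof}

Finally, we turn to the consequences for the spectrum. No assumption on boundary values is needed here.

\begin{theorem}\label{t5.4}
Assume Hypothesis~\ref{h2.1}. Then

\noindent(i). Almost surely, for $\mu_{0,sc}$-a.e.\ $E$, the energy $E$ is critical and the generalized eigenfunction $f(\cdot\,;E)$ is unbounded.

\noindent(ii). For every $K>1$, as the side length of $\Lambda$ tends to infinity,
\begin{equation}
\frac1{|\Lambda|}\sum_{u\in\Lambda}\EE\int Q_K\big(p_\Lambda(\cdot\,;E)\big)\,d\mu_{u,sc}(E)\to0 .
\end{equation}

\noindent(iii). Let $B\subseteq\R$ be a Borel set. Suppose that for a.e.\ $E\in B$, either
\begin{equation}\label{5.8}
\PP\Big(\sup_{x\in\Z^d}|G(0,x;E+i0)|<\infty\Big)>0,
\end{equation}
or, for some $K>1$,
\begin{equation}\label{5.9}
\limsup_{\eta\downarrow0}\ \sup_{\gamma>0}\PP\big(\gamma\leq\Im G(0,0;E+i\eta)\leq K\gamma\big)>0 .
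\end{equation}
Then almost surely the singular continuous spectral projection of $H$ vanishes on $B$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the set of critical energies in $\mathcal S$. By \eqref{3.5} and \eqref{3.8}, almost surely $d\mu_{x,s}=f(x;E)^2d\mu_{0,s}$ for all $x$ (cf.\ \cite{JL00}, \cite{JL06}). Let $Z$ be a Lebesgue null set that carries all the $\mu_{x,s}$, and put $Z_j=\{E\in Z\,|\,\|f(\cdot\,;E)\|_{\ell^2}^2\leq j\}$. Then
\[
\tr\one_{Z_j}(H)=\sum_x\mu_{x,s}(Z_j)=\int_{Z_j}\|f(\cdot\,;E)\|_{\ell^2}^2\,d\mu_{0,s}\leq j .
\]
So $\one_{Z_j}(H)$ has finite rank, and $\mu_{0,sc}(Z_j)=0$. For $E\in\mathcal S\backslash\mathcal C$ we have $f\in\ell^2$ $\nu_{0,E}$-a.e., by Lemma~\ref{l3.3}\,(i). Together with \eqref{3.8} and stationarity, this gives the inequality of measures
\begin{equation}\label{5.10}
d\PP\,d\mu_{u,sc}\leq\one_{\mathcal C}(E)\,d\nu_{u,E}\,dE,\quad u\in\Z^d .
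\end{equation}

Part (i) follows from \eqref{5.10} and Theorem~\ref{t5.2}\,(i), since $f$ does not depend on $V_0$. Part (ii) follows from \eqref{5.10}, Theorem~\ref{t5.2}\,(iii), and dominated convergence, since $\int_{\mathcal S}k(E)\,dE\leq1$. For $E\in\mathcal C$ the sequence $\eta_n$ is arbitrary, so Theorem~\ref{t5.2} excludes both \eqref{5.8} and \eqref{5.9}. Under the hypothesis of (iii), $B\cap\mathcal C$ is therefore a Lebesgue null set, and \eqref{5.10} gives $\mu_{u,sc}(B)=0$ almost surely for all $u$.
\end{proof}

\begin{remark}
If the boundary values are almost surely real for a.e.\ $E\in B$, then Theorem~\ref{t5.4}\,(iii) yields pure point spectrum in $B$. Condition \eqref{5.8} replaces the square summability \eqref{1.3} by boundedness, and it asks for no decay at all. Condition \eqref{5.9} replaces the Simon--Wolff scale $\Im G\asymp\eta$ by an arbitrary deterministic scale. Stationarity cannot be dropped. For independent potentials of size $|x|^{-1/2}$ in one dimension, there is singular continuous spectrum whose generalized eigenfunctions decay \cite{KLS98}.
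\end{remark}

\end{document}
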